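# A short construction of modified wave operators for the Maxwell–Schrödinger system with vanishing asymptotic magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ginibre and Velo on modified wave operators for the Maxwell–Schrödinger system in three space dimensions, in the Coulomb gauge, with Schrödinger data of arbitrary size and vanishing asymptotic magnetic field. The hypotheses, the decay rates and the uniqueness statement are unchanged. The phase is fixed in advance, and the solution comes from one contraction argument for the potentials. Local charge conservation, whose use in such problems goes back to Nakanishi, makes the only critical estimate sublinear.

*AMS Classification:* Primary 35P25. Secondary 35B40, 35Q40.

*Key words:* Long range scattering, modified wave operators, Maxwell–Schrödinger system, charge conservation.

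## 1. Introduction

Our subject is the behaviour at large times of the Maxwell–Schrödinger (MS) system in $\mathbb R^{3+1}$, which couples a charged Schrödinger particle to its own electromagnetic field. In the Coulomb gauge $\nabla\cdot A=0$ it reads

$$i\partial_tu=-\tfrac12(\nabla-iA)^2u+g(|u|^2)u,\qquad \Box A=P\,\mathrm{Im}\,\bar u(\nabla-iA)u. \tag{1.1}$$

Here $P$ is the projector on divergence free fields, $\omega=(-\Delta)^{1/2}$, and $g(\rho)=\omega^{-2}\rho=(4\pi|x|)^{-1}*\rho$. The asymptotic magnetic field is said to vanish if

$$A(t)=\int_t^\infty \omega^{-1}\sin((t'-t)\omega)\,P\big(\mathrm{Im}\,\bar u(\nabla-iA)u\big)(t')\,dt'. \tag{1.2}$$

The potentials decay only like $t^{-1}$, so that $u$ approaches a free wave only after a logarithmic phase correction. The modified wave operator assigns to an asymptotic state $u_+$ a solution with that behaviour, defined for large $t$.

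For small data this operator was constructed by Tsutsumi [13]; see [12, 3] for extensions. The size restriction on $u_+$ was removed by Ginibre and Velo [1] in the case (1.2). They solve a coupled system for an amplitude, a phase gradient and a part of the vector potential. Large nonzero asymptotic fields are treated in [2, 4] and reviewed in [5]. That work keeps a phase coupled to the amplitude, uses second order approximate solutions, and assumes more about $u_+$. Liu and Wada [9] treat the Lorenz gauge. For recent large data results with power nonlinearities, obtained by other methods, see [11] and its references.

We reprove the main theorem of [1], namely its Proposition 6.1, in full. We take the potentials as unknowns. Given the potentials, we solve a linear Schrödinger equation, and its charge and current produce new potentials. A direct estimate of this loop closes only for small data. The continuity equation, however, bounds the charge density in a weak norm without reference to the scalar potential. Since the potentials are smoother than their sources, one interpolation inequality closes the loop for all data.

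The idea of exploiting local conservation, and thereby fixing the phase in advance, is due to Nakanishi [10], for the Hartree equation. Ginibre and Velo extended it to the Wave–Schrödinger system [6] and, for Hartree equations, combined it with the parametrization used below [7]. These papers, whose aim is low regularity, are the closest to ours in method. We know of no earlier application of the idea to the MS system. What we add is its reduction to the inequality (4.10), and a fixed point scheme for the potentials which yields the sharp rates and uniqueness together. The change of variables, the asymptotic functions $W$ and $\phi$, and the substance of Lemmas 3.2 and 3.3 come from [1]. We prove all that we need from these papers, and quote only textbook facts.

Section 2 derives the equations and explains the method. Section 3 contains preliminary estimates. Section 4 treats the linear equation and Section 5 the fixed point. The theorem is Proposition 6.1. Its first part concerns the auxiliary system of [1], which plays no role in our construction and is solved afterwards.

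We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^3)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Throughout, $I=[T,\infty)$ with $T\ge3$, and

$$k>3/2,\qquad 0<\beta<1/2,\qquad \alpha>1,\qquad \beta(\alpha+1)\ge1. \tag{1.3}$$

The Fourier transform $w_+=\hat u_+$ is assumed to satisfy

$$a_+=\max\big(\|w_+\|_{H^{k+\alpha+1}},\ \|xw_+\|_{H^{k+\alpha}}\big)<\infty. \tag{1.4}$$

Constants $C$ may depend on $k,\alpha,\beta,a_+$. They never depend on $T$, nor on the parameters $N,\lambda$ of Lemmas 5.1 and 5.2. For two objects $f_1,f_2$ we put $f_-=f_1-f_2$.

## 2. Formal computations and outline of the method

Let $M=e^{ix^2/2t}$, $(D_0(t)f)(x)=f(x/t)$ and $D=(it)^{-3/2}D_0(t)$. Set

$$u=MDv,\qquad A=t^{-1}D_0(t)B,\qquad \rho=|v|^2,\qquad j=\mathrm{Im}\,\bar v(\nabla-iB)v. \tag{2.1}$$

Then $(\nabla-iA)u=MD\big(ix+t^{-1}(\nabla-iB)\big)v$, and the current in (1.1) equals $t^{-3}D_0(t)(x\rho+t^{-1}j)$. The system (1.1), (1.2) becomes

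$$i\partial_tv+(2t^2)^{-1}(\nabla-iB)^2v+t^{-1}\big(x\cdot B-g(\rho)\big)v=0,\qquad B=F(x\rho+t^{-1}j), \tag{2.2}$$

where

$$F(Y)(t)=\int_1^\infty\nu^{-3}\,\omega^{-1}\sin((\nu-1)\omega)\,D_0(\nu)\,PY(\nu t)\,d\nu. \tag{2.3}$$

In the notation of [1], with the projector understood, $F(Y)=F_0(Y)$ and $F(t^{-1}Y)=t^{-1}F_1(Y)$.

Let $f_H$ be the part of $f$ with frequencies $|\xi|>t^\beta$, and let $f_L=f-f_H$. The asymptotic functions of [1] are

$$W=e^{-i\Delta/2t}w_+,\qquad \rho_*=|W|^2,\qquad B_*=F(x\rho_*),$$

$$\phi=\int_1^t t'^{-1}\big(g(\rho_*)-(x\cdot B_*)_L\big)\,dt',\qquad S=\nabla\phi. \tag{2.4}$$

We add an explicit correction to $\phi$, whose only purpose is to save one logarithm:

$$\psi_0=-\int_t^\infty(2t'^2)^{-1}|S|^2\,dt',\qquad \theta=\phi+\psi_0. \tag{2.5}$$

Now put

$$v=e^{-i\theta}z,\qquad B=B_*+b,\qquad r=\rho-\rho_*,\qquad V=x\cdot b-g(r). \tag{2.6}$$

The first equation in (2.2) becomes

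$$\partial_tz=i(2t^2)^{-1}\Delta z+t^{-2}G\cdot\nabla z+cz, \tag{2.7}$$

with

$$G=\nabla\theta+B_*+b,\qquad c=(2t^2)^{-1}\big(\nabla\cdot G+i|S|^2-i|G|^2\big)+it^{-1}\big((x\cdot B_*)_H+V\big). \tag{2.8}$$

For a given real pair $a=(b,V)$, this equation is linear. We solve it with $z(\infty)=w_+$, form

$$\rho=|z|^2,\qquad r=\rho-\rho_*,\qquad j=\mathrm{Im}\,\bar z\nabla z-G\rho, \tag{2.9}$$

and define $\Gamma a=(b',V')$ by

$$b'=F(xr+t^{-1}j),\qquad V'=x\cdot b'-g(r). \tag{2.10}$$

The system (2.2) is then equivalent to $\Gamma a=a$. Whether or not $a$ is a fixed point, we have $\mathrm{Re}\,c=(2t^2)^{-1}\nabla\cdot G$, so that (2.7) implies

$$\partial_t\rho+t^{-2}\nabla\cdot j=0. \tag{2.11}$$

The function $W$ solves (2.7) with $G=c=0$ and obeys the same law.

Here is why $\Gamma$ has a fixed point. Let $h=t^{-1}\ln t$ and suppose that $V$ has size $Nh$. Then $z-W$, $r$ and $V'$ have size $CNh$, where $C$ is large for large data, however large $T$ is. By (2.11), $r$ also has size $Ch$, independently of $N$, in a norm with two derivatives less. Giving up half a derivative, which the smoothing in (2.10) repays, we find that $V'$ has size $CN^{3/4}h$. This is less than $Nh$ for large $N$.

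The outcome, stated in detail in Proposition 6.1, is the following.

**Proposition 2.1.** *Under (1.3), (1.4), the system (1.1), (1.2) has a solution on an interval $[T,\infty)$ which behaves at infinity like $(MDe^{-i\phi}W,\ t^{-1}D_0(t)B_*)$.*

## 3. Notation and preliminary estimates

We use the norms

$$|f|_m=\|\langle\omega\rangle^mf\|_2,\qquad |f|_{m,n}=|\langle x\rangle^nf|_m,\qquad [f]_m=|\nabla f|_{m-1}.$$

The space $Z^m$ is defined by the norm $\|f;Z^m\|=|f|_{m+1}+|f|_{m,1}$. For $m\ge1$, the space $K^m=\dot H^1\cap\dot H^m\subset L^6$ has norm $[f]_m$. We also use $[f]_m$ with $m<1$ for $f\in K^1$.

Smooth functions which are bounded with all their derivatives are multipliers of every $H^m$. Hence $|f|_{m,n+1}\simeq|f|_{m,n}+|xf|_{m,n}$ and $|\nabla f|_{m-1,n}\le C|f|_{m,n}$. By the Schwarz inequality, $[f]_m$ controls the $L^1$ norm of $\hat f$ on the unit ball, and on all of $\mathbb R^3$ if $m>3/2$.

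For functions of $t\ge 3$ we set

$$h=t^{-1}\ln t,\qquad h_n=(\ln t+t^{n\beta})h\quad(n=0,1,2),\qquad \Lambda f(t)=\int_1^\infty\nu^{-1/2}f(\nu t)\,d\nu.$$

Then $\Lambda h\le Ch$. Each of the functions $f=h,h_n$ tends to zero and satisfies $\int_t^\infty t'^{-1}f\,dt'\le Cf(t)$.

**Lemma 3.1.** *(1) If $m\le\min(m_1,m_2)$, $m_1+m_2\ge0$ and $m_1+m_2>m+3/2$, then*

$$|fy|_m\le C|f|_{m_1}|y|_{m_2},\qquad\text{and}\qquad |fy|_m\le C[f]_{m_1}|y|_{m_2}\ \text{ for } f\in K^1. \tag{3.1}$$

*(2) If $m\ge k$ and $f,y\in K^m$, then*

$$[fy]_m\le C\big([f]_m[y]_k+[f]_k[y]_m\big). \tag{3.2}$$

*(3) If $\ell>5/2$, $0\le m\le\ell$ and $f\in K^\ell$, then*

$$\|\langle\omega\rangle^m(f\nabla y)-f\langle\omega\rangle^m\nabla y\|_2\le C[f]_\ell|y|_m. \tag{3.3}$$

*(4) Let $f$ be real with $\nabla f\in K^k$, and let $0\le m\le k+1$. With $C$ depending on a bound for $[\nabla f]_k$,*

$$|e^{if}y|_m\le C|y|_m,\qquad\text{and}\qquad |(e^{if}-1)y|_m\le C[f]_{k+1}|y|_m\ \text{ for } f\in K^{k+1}. \tag{3.4}$$

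**Proof.** *Part (1).* The first inequality is the Sobolev product theorem [8, Theorem 8.3.1]. For the second, split $f$ at $|\xi|=1$. The high part lies in $H^{m_1}$. The low part has a compactly supported integrable Fourier transform, so it is a multiplier of $H^{m_2}$.

*Part (2).* The weight $\mu(\xi)=|\xi|\langle\xi\rangle^{m-1}$ satisfies $\mu(\xi)\le C(\mu(\eta)+\mu(\xi-\eta))$. Apply Young's inequality.

*Part (3).* We have

$$|\langle\xi\rangle^m-\langle\eta\rangle^m|\,|\eta|\le C|\xi-\eta|\big(\langle\eta\rangle^m+\langle\xi-\eta\rangle^{m-1}\langle\eta\rangle\big),$$

and the last term can be omitted if $m\le1$. Use Young's inequality for the first term, and the product $H^{\ell-m}\times H^{m-1}\to L^2$ for the second.

*Part (4).* The first bound is clear for $m=0$. The formula $\nabla(e^{if}y)=e^{if}(\nabla y+iy\nabla f)$ and (3.1) carry it from $m$ to $m+1$ whenever $m\le k$. Interpolation covers $0<m<1$. The second bound follows from $e^{if}-1=if\int_0^1e^{i\tau f}d\tau$. ∎

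**Lemma 3.2.** *For $m\ge0$,*

$$[g(\rho)]_{m+2}\le C(|\rho|_m+\|x\rho\|_2), \tag{3.5}$$

$$[F(Y)]_{m+1}+[x\cdot F(Y)]_{m+1}\le C\Lambda(|Y|_{m,1}). \tag{3.6}$$

*For $m\ge1$,*

$$[F(Y)]_{m+1}+[\nabla(x\cdot F(Y))]_m\le C\sup_{t'\ge t}|Y(t')|_{m,1}. \tag{3.7}$$

**Proof.** Hardy's inequality for $\hat f$ gives $\|\omega^{-1}f\|_2\le2\|xf\|_2$. Hence $|\omega^{-1}f|_{m+1}\le C(|f|_m+\|xf\|_2)$, which is (3.5). Differentiating the symbol of $P$ gives

$$x\cdot PY=\sum_{l,n}P_{ln}(x_lY_n)-2\omega^{-2}\nabla\cdot Y,$$

and therefore $|x\cdot PY|_m\le C|Y|_{m,1}$.

The gradient of a radial symbol is parallel to $\xi$. On divergence free fields, the operation $x\,\cdot$ thus commutes with $\omega^{-1}\sin((\nu-1)\omega)$. Since $xD_0(\nu)=\nu D_0(\nu)x$, we obtain, with convergence as distributions,

$$x\cdot F(Y)(t)=\int_1^\infty\nu^{-2}\,\omega^{-1}\sin((\nu-1)\omega)\,D_0(\nu)(x\cdot PY)(\nu t)\,d\nu. \tag{3.8}$$

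Now $|D_0(\nu)f|_m\le\nu^{3/2}|f|_m$ for $\nu\ge1$ and $m\ge0$. The $K^{m+1}$ norms of the integrands in (2.3) and (3.8) are therefore at most $C\nu^{-3/2}|Y(\nu t)|_m$ and $C\nu^{-1/2}|Y(\nu t)|_{m,1}$. This proves (3.6). A gradient applied to (3.8) gains a factor $\nu^{-1}$ on passing through $D_0(\nu)$, which proves (3.7). ∎

In the applications $Y$ is continuous in time, and dominated convergence gives continuity of the fields in the same norms.

**Lemma 3.3.** *For $t\ge3$,*

$$\|W;Z^{k+1}\|+[B_*]_{k+1}\le C,\qquad |(x\cdot B_*)_H|_k\le Ct^{-1},\qquad |(x\cdot B_*)_H|_{k+1}\le Ct^{-\alpha\beta}, \tag{3.9}$$

$$[S]_{k+n}\le C\big(\ln t+t^{\beta(n-\alpha)}\big)\qquad(n=0,1,2,3), \tag{3.10}$$

$$t^{-1}[\,|S|^2]_{k+1+n}+[\psi_0]_{k+1+n}\le Ch_n\qquad(n=0,1,2). \tag{3.11}$$

**Proof.** Since $xW=e^{-i\Delta/2t}(x+it^{-1}\nabla)w_+$, the function $W$ is bounded in $Z^{k+\alpha}$ for $t\ge1$. By (3.1), (3.5) and (3.7),

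$$[g(\rho_*)]_{k+4}+[B_*]_{k+1}+[\nabla(x\cdot B_*)]_{k+\alpha}\le C.$$

The frequency cut-off then gives

$$|(x\cdot B_*)_H|_{k+n}\le Ct^{-\beta(\alpha+1-n)}\quad(n=0,1),\qquad [\nabla(x\cdot B_*)_L]_{k+n}\le Ct^{\beta\max(n-\alpha,0)}.$$

This proves (3.9) and, after integration, (3.10). Finally (3.11) follows from (3.2), (3.10) and $\alpha>1$. ∎

## 4. The linear Cauchy problem at infinity

We first record the usual energy method in the form needed.

**Lemma 4.1.** *Let $\ell>5/2$ and $\varepsilon\in\{0,1\}$. Let $G$ be a real vector field and $c$ a complex function, with $t^{-2}G,\ c\in L^1(I,K^\ell)$. Put*

$$L=i\varepsilon(2t^2)^{-1}\Delta+t^{-2}G\cdot\nabla+c,\qquad \kappa=t^{-2}[G]_\ell+[c]_\ell.$$

*(1) Let $0\le m\le\ell$ and $f\in L^1(I,H^m)$. The equation $\partial_ty=Ly+f$ has a unique solution in $\mathcal C(I,L^2)$ tending to zero at infinity. It belongs to $\mathcal C(I,H^m)$, and*

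$$|y(t)|_m\le C\int_t^\infty|f|_m\,dt'. \tag{4.1}$$

*(2) If $0\le m\le\ell-1$ and $f\in L^1(I,Z^m)$, then $y\in\mathcal C(I,Z^m)$ and*

$$|y(t)|_{m,1}\le C\int_t^\infty\Big(|f|_{m,1}+t'^{-2}(1+[G]_\ell)|y|_{m+1}\Big)dt'. \tag{4.2}$$

*The constants depend only on $\ell$, $m$ and a bound for $\int_I\kappa$.*

**Proof.** *Part (1).* By (3.1), (3.3) and an integration by parts,

$$|\mathrm{Re}\langle Ly,y\rangle_{H^m}|\le C\kappa|y|_m^2\qquad(y\in H^{m+2}). \tag{4.3}$$

Let $\Pi_n$ project on $|\xi|\le n$. The problem $\partial_ty_n=\Pi_nL\Pi_ny_n+\Pi_nf$, $y_n(\infty)=0$, is a linear ordinary differential equation in $L^2$ with integrable coefficients. By (4.3) and Gronwall's inequality, $y_n$ satisfies (4.1) uniformly in $n$. A weak-$*$ limit is a weakly continuous solution satisfying (4.1).

Friedrichs' lemma states that the commutator of $G\cdot\nabla$ with a mollifier is bounded on $L^2$ by $C\|\nabla G\|_\infty$ and tends strongly to zero. It extends the $L^2$ energy inequality to all solutions in $L^\infty_{\rm loc}(I,L^2)$, which gives uniqueness. Restarting the approximation from $y(t_0)$, in either time direction, shows that $\limsup_{t\to t_0}|y(t)|_m\le|y(t_0)|_m$. Hence $y$ is strongly continuous.

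*Part (2).* Let $x_\delta=x\langle\delta x\rangle^{-1}$. Then $x_\delta y$ solves the same equation with source $x_\delta f+(x_\delta L-Lx_\delta)y$. As $\delta\to0$, this source converges in $L^1(I,L^2)$ to

$$xf-t^{-2}(i\varepsilon\nabla+G)y\in L^1(I,H^m).$$

By Part (1) in $L^2$, $xy$ is the solution with the limiting source. Part (1) in $H^m$ now gives (4.2). ∎

We call a real pair $a=(b,V)\in\mathcal C(I,K^k)$ **$R$-admissible** if

$$\nabla\cdot b=0,\qquad [b]_{k+1}+[V]_{k+1}\le Rt^{-2/3}\quad\text{on } I,$$

and **admissible** if this holds for some $R$. In the rest of this section, constants may depend on $R$.

**Proposition 4.1.** *Let $a$ be $R$-admissible. Then (2.7) has a unique solution $z\in\mathcal C(I,L^2)$ tending to $w_+$ at infinity. It belongs to $\mathcal C(I,Z^k)$, and*

$$\|z;Z^k\|\le C,\qquad [G]_{k+1}\le C\ln t, \tag{4.4}$$

$$|z-W|_{k+1}\le C\Big(h+t^{-\alpha\beta}+\int_t^\infty t'^{-1}[V]_{k+1}\,dt'\Big), \tag{4.5}$$

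$$|z-W|_{k,1}\le C\Big(h+\int_t^\infty t'^{-1}[V]_k\,dt'\Big). \tag{4.6}$$

**Proof.** Lemma 3.3 gives $[G-S]_{k+1}\le C$ and $[S]_{k+1}\le C\ln t$. Hence both $G$ and $|G|^2-|S|^2=(G-S)\cdot(G+S)$ are $O(\ln t)$ in $K^{k+1}$. Since $B_*$ and $b$ are divergence free and $2\beta<1$,

$$[\nabla\cdot G]_{k+1}\le C\big([S]_{k+2}+[\psi_0]_{k+3}\big)\le C(\ln t+t^{1-\alpha\beta}).$$

With (3.9), these bounds yield

$$[c]_k\le Ct^{-1}(h+[V]_k),\qquad [c]_{k+1}\le Ct^{-1}\big(h+t^{-\alpha\beta}+[V]_{k+1}\big). \tag{4.7}$$

Thus Lemma 4.1 applies with $\varepsilon=1$ and $\ell=k+1$. The equation for $y=z-W$ is $\partial_ty=Ly+f$, with $f=t^{-2}G\cdot\nabla W+cW$. As $W$ is bounded in $Z^{k+1}$,

$$|f|_{k+1}\le C(t^{-1}h+[c]_{k+1}),\qquad |f|_{k,1}\le C(t^{-1}h+[c]_k).$$

Now (4.1) gives (4.5). In particular $|y|_{k+1}\le C$, so that (4.2) gives (4.6). The bound on $z$ follows. ∎

The next lemma contains the step which removes the size restriction.

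**Lemma 4.2.** *Let each of $(z_1,G_1)$, $(z_2,G_2)$ either come from Proposition 4.1 or equal $(W,0)$. Define $\rho_i,j_i$ by (2.9). For $m=k$ and $m=k-1$,*

$$|\rho_-|_{m,2}\le C|z_-|_{m,1}, \tag{4.8}$$

$$|j_-|_{m,1}+|j_-|_{m-1,2}\le C\big(\ln t\,\|z_-;Z^m\|+[G_-]_k\big), \tag{4.9}$$

$$|\rho_-|_{m-1/2,2}\le C|\rho_-|_{m,2}^{3/4}\Big(\int_t^\infty t'^{-2}|j_-|_{m-1,2}\,dt'\Big)^{1/4}. \tag{4.10}$$

**Proof.** We have

$$\rho_-=\mathrm{Re}\,(\bar z_1+\bar z_2)z_-,\qquad j_-=\mathrm{Im}\,Q-G_1\rho_--G_-\rho_2,\qquad Q=\bar z_1\nabla z_-+\bar z_-\nabla z_2.$$

The estimate (4.8) follows from (3.1) and (4.4), with one weight on each factor. Likewise,

$$|Q|_{m,1}\le C\big(|z_1|_{k,1}|\nabla z_-|_m+|z_-|_{m,1}|\nabla z_2|_k\big),$$

$$|Q|_{m-1,2}\le C\big(|z_1|_{k,1}|\nabla z_-|_{m-1,1}+|z_-|_{m,1}|\nabla z_2|_{k-1,1}\big),$$

$$|G_1\rho_-+G_-\rho_2|_{m,2}\le C\big([G_1]_k|\rho_-|_{m,2}+[G_-]_k|\rho_2|_{m,2}\big).$$

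In each product, the two Sobolev exponents add up to the target exponent plus $k$, so (3.1) applies. This proves (4.9).

Both densities satisfy (2.11) and tend to $|w_+|^2$ in $L^1$. Hence

$$|\rho_-(t)|_{m-2,2}\le C\int_t^\infty t'^{-2}|j_-|_{m-1,2}\,dt'.$$

To obtain (4.10), apply $|f|_{m-1/2}\le|f|_m^{3/4}|f|_{m-2}^{1/4}$ to $f=\langle x\rangle^2\rho_-$. ∎

## 5. The nonlinear Cauchy problem at infinity

By Lemma 3.2, the potentials (2.10) satisfy, for $n\ge0$,

$$[b']_{n+1}+[V']_{n+1}\le C|r|_{n,2}+C\Lambda\big(|r|_{n,2}+t^{-1}|j|_{n,1}\big). \tag{5.1}$$

The same holds for differences, by linearity. For admissible $a$, Proposition 4.1 and (3.1) give $|r|_{k,2}=O(t^{-2/3})$ and $|j|_{k,1}=O(\ln t)$, with continuity in these norms. Thus $\Gamma a$ is well defined, admissible, and belongs to $\mathcal C(I,K^{k+1})$.

**Lemma 5.1.** *Let $a$ be $1$-admissible, with $[V]_k\le Nh$ for some $N\ge1$. Then*

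$$[b']_{k+1}+[V']_{k+1}\le C_0Nh,\qquad [V']_k\le C_0N^{3/4}h, \tag{5.2}$$

*where $C_0$ is independent of $N$ and $T$.*

**Proof.** Apply Lemma 4.2 with $m=k$ to $(z,G)$ and $(W,0)$, so that $\rho_-=r$. By (4.6) and (4.8), $|r|_{k,2}\le CNh$. The bounds (4.4) do not involve $N$, and give $|j|_{k,1}+|j_-|_{k-1,2}\le C\ln t$. Hence (4.10) yields

$$|r|_{k-1/2,2}\le C(Nh)^{3/4}h^{1/4}=CN^{3/4}h.$$

Now use (5.1) with $n=k$ and with $n=k-1/2$. ∎

For $\lambda\ge2/3$ define

$$d_\lambda(a_1,a_2)=\sup_{t\in I}\,t^\lambda\Big\{[V_-]_{k-1}+t^{-1/6}\big([b_-]_k+[V_-]_k\big)\Big\}.$$

The distance $d_{2/3}$ between two admissible pairs is always finite.

**Lemma 5.2.** *Let $a_1,a_2$ be $R$-admissible, and let $\lambda\ge2/3$. Then*

$$d_\lambda(\Gamma a_1,\Gamma a_2)\le C_R\,\lambda^{-1}T^{-1/6}\,d_\lambda(a_1,a_2), \tag{5.3}$$

*where $C_R$ is independent of $\lambda$ and $T$.*

**Proof.** We may assume that $d=d_\lambda(a_1,a_2)$ is finite. The difference $z_-$ tends to zero and solves $\partial_tz_-=L_1z_-+f$, where $L_1$ is the operator in (2.7) for $a_1$, and

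$$f=t^{-2}b_-\cdot\nabla z_2-i(2t^2)^{-1}b_-\cdot(G_1+G_2)z_2+it^{-1}V_-z_2.$$

By (3.1) and (4.4),

$$|f|_k\le Ct^{-1}\big(h[b_-]_k+[V_-]_k\big)\le Cd\,t^{-1-\lambda+1/6},$$

$$|f|_{k-1,1}\le Ct^{-1}\big(h[b_-]_k+[V_-]_{k-1}\big)\le Cd\,t^{-1-\lambda}.$$

We use $\ln t\le Ct^{1/6}$. Then (4.1) and (4.2) give in turn

$$|z_-|_k\le C\lambda^{-1}d\,t^{-\lambda+1/6},\qquad |z_-|_{k-1,1}\le C\lambda^{-1}d\,t^{-\lambda}.$$

Lemma 4.2 with $m=k-1$ yields

$$|\rho_-|_{k-1,2}\le C\lambda^{-1}d\,t^{-\lambda},\qquad |j_-|_{k-1,1}+|j_-|_{k-2,2}\le Cd\,t^{-\lambda+1/3},$$

$$|\rho_-|_{k-3/2,2}\le C\lambda^{-1}d\,(t^{-\lambda})^{3/4}(t^{-\lambda-2/3})^{1/4}=C\lambda^{-1}d\,t^{-\lambda-1/6}.$$

For $\mu\ge\lambda$ we have $\Lambda(t^{-\mu})=(\mu-\frac12)^{-1}t^{-\mu}\le4\lambda^{-1}t^{-\mu}$. So (5.1), with $n=k-1$ and with $n=k-3/2>0$, gives

$$[b'_-]_k+[V'_-]_k\le C\lambda^{-1}d\,t^{-\lambda},\qquad [V'_-]_{k-1}\le C\lambda^{-1}d\,t^{-\lambda-1/6}.$$

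This proves (5.3). ∎

**Proposition 5.1.** *There is $T_0=T_0(k,\alpha,\beta,a_+)$ such that, for $T\ge T_0$, the map $\Gamma$ has exactly one admissible fixed point. That fixed point belongs to $\mathcal C(I,K^{k+1})$, and*

$$[b]_{k+1}+[V]_{k+1}+|z-W|_{k,1}+|r|_{k,2}+t^{-1}|j|_{k,1}\le Ch, \tag{5.4}$$

$$|z-W|_{k+1}\le C(h+t^{-\alpha\beta}). \tag{5.5}$$

**Proof.** Fix $N=\max(1,C_0^4)$. Let $\mathcal R$ be the set of $1$-admissible pairs with $[V]_k\le Nh$. It contains $0$. It is complete for $d_{2/3}$, because its defining bounds pass to limits by Fatou's lemma.

Choose $T_0$ so that $C_0Nh\le t^{-2/3}$ for $t\ge T_0$, and so that the factor in (5.3) is at most $1/2$ for $R=1$, $\lambda=2/3$. By Lemmas 5.1 and 5.2, $\Gamma$ is a contraction of $\mathcal R$ into itself. Its fixed point satisfies (5.4) by Lemma 5.1 and its proof, and then (5.5) by (4.5).

Let $a_1,a_2$ be any two admissible fixed points. The value of $\Gamma a$ at time $t$ depends only on $a$ at times $t'\ge t$. We may therefore apply (5.3) with $\lambda=2/3$ on $[T',\infty)$, and for large $T'$ it shows that $a_1=a_2$ there. Consequently $d_\lambda(a_1,a_2)$, taken on all of $I$, is finite for every $\lambda$. For large $\lambda$, (5.3) forces it to vanish. ∎

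## 6. Wave operators and asymptotics of $(u,A)$

Proposition 5.1 defines the modified wave operator $u_+\mapsto(u,A)$ through

$$u=MDe^{-i\theta}z,\qquad A=t^{-1}D_0(t)(B_*+b). \tag{6.1}$$

The theorem of [1] also describes this solution by means of an auxiliary system for $(w,s,B_b)$. With $B_a=F(x|w|^2)$ and $B=B_a+B_b$, that system is

$$\begin{aligned}
\partial_tw&=i(2t^2)^{-1}\big(\Delta-2B\cdot s-|B|^2\big)w+t^{-2}\big((s+B)\cdot\nabla+\tfrac12(\nabla\cdot s)\big)w\\
&\qquad+it^{-1}\big((x\cdot B_a)_H+x\cdot B_b\big)w,\\
\partial_ts&=t^{-2}s\cdot\nabla s+t^{-1}\nabla\big(g(|w|^2)-(x\cdot B_a)_L\big),\\
B_b&=F\big(t^{-1}(\mathrm{Im}\,\bar w\nabla w-(s+B)|w|^2)\big).
\end{aligned} \tag{6.2}$$

Suppose that $s=\nabla\varphi$, where

$$\partial_t\varphi=(2t^2)^{-1}|s|^2+t^{-1}\big(g(|w|^2)-(x\cdot B_a)_L\big). \tag{6.3}$$

Then the computation which led to (2.7) shows that (6.2) is equivalent to (2.2) for $v=e^{-i\varphi}w$.

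Once the density is known, the equation for $s$ decouples. With $r=|w|^2-\rho_*$ and $s=S+\sigma$, it reads

$$\partial_t\sigma=t^{-2}(S+\sigma)\cdot\nabla(S+\sigma)+t^{-1}\nabla p,\qquad p=g(r)-(x\cdot F(xr))_L. \tag{6.4}$$

As in [1], we associate with $\sigma$ the phase

$$\varphi=\phi+\psi,\qquad \psi=-\int_t^\infty\big((2t'^2)^{-1}|s|^2+t'^{-1}p\big)\,dt'. \tag{6.5}$$

**Lemma 6.1.** *Let $r$ be real, with $|r|_{k,2}\le R h$ and $|r|_{k+1}\le R(h+t^{-\alpha\beta})$. Constants may depend on $R$.*

*(1) For $T\ge T_1(k,\alpha,\beta,a_+,R)$, the equation (6.4) has a real solution $\sigma\in\mathcal C(I,H^{k+2})$ with $|\sigma|_{k+n}\le Ch_n$ for $n=0,1,2$.*

*(2) For any $T$, it has at most one real solution which is bounded in $H^{k+2}$ and tends to zero in $H^1$. For such a solution, $s=\nabla\varphi$, the equation (6.3) holds, and $[\psi-\psi_0]_{k+1}\le Ch$, with $C$ depending also on the bound for $\sigma$.*

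**Proof.** Lemma 3.2, the frequency cut-off and the inequality $t^{-\alpha\beta}\le t^\beta h$ give

$$[p]_{k+1+n}\le Ct^{n\beta}h\qquad(n=0,1,2).$$

*Part (1).* Given a real $\sigma\in\mathcal C(I,L^2)$ with $|\sigma|_{k+2}\le1$, solve

$$\partial_t\sigma'=t^{-2}(S+\sigma)\cdot\nabla\sigma'+f,\qquad f=t^{-2}\big(\tfrac12\nabla|S|^2+\sigma\cdot\nabla S\big)+t^{-1}\nabla p,$$

by Lemma 4.1 with $\varepsilon=0$, $c=0$ and $\ell=k+2$. By (3.10) and (3.11), $|f|_{k+n}\le Ct^{-1}h_n$. Hence $|\sigma'|_{k+n}\le Ch_n$, which is at most $1$ for large $T$.

The difference of two images solves a transport equation with source $t^{-2}\sigma_-\cdot\nabla(S+\sigma_2')$, so that

$$\|\sigma'_-(t)\|_2\le C\int_t^\infty t'^{-2}\ln t'\,\|\sigma_-\|_2\,dt'. \tag{6.6}$$

For large $T$, the map $\sigma\mapsto\sigma'$ is thus a contraction of a closed subset of $L^\infty(I,L^2)$. Its fixed point is the required solution.

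*Part (2).* Two solutions satisfy (6.6) with $\sigma'_-=\sigma_-$, so they coincide by Gronwall's inequality. The curl $\zeta=\nabla\times s=\nabla\times\sigma$ tends to zero in $L^2$ and solves

$$\partial_t\zeta=t^{-2}\big(s\cdot\nabla\zeta+(\nabla\cdot s)\zeta-\zeta\cdot\nabla s\big).$$

It satisfies the same integral inequality, and therefore vanishes. Thus $s\cdot\nabla s=\frac12\nabla|s|^2$, and integration of (6.4) gives $\sigma=\nabla\psi$. The equation (6.3) follows from (2.4) and (6.5). Finally,

$$\partial_t(\psi-\psi_0)=t^{-2}\sigma\cdot(S+\sigma/2)+t^{-1}p$$

is $O(t^{-1}h)$ in $K^{k+1}$. ∎

We can now state and prove the main theorem of [1]. Let $J=x+it\nabla$.

**Proposition 6.1.** *Assume (1.3), (1.4), and define $W,B_*,\phi,S$ by (2.4). There are $T$ and $C$, depending only on $k,\alpha,\beta,a_+$, such that the following holds on $I=[T,\infty)$.*

*(1) The system (6.2) has a solution with $w\in\mathcal C(I,Z^k)$, $s\in\mathcal C(I,K^{k+2})$ and $B_b,\ x\cdot B_b\in\mathcal C(I,K^{k+1})$, such that*

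$$|w-W|_{k,1}\le Ct^{-1}\ln t,\qquad |w-W|_{k+1}\le C(t^{-1}\ln t+t^{-\alpha\beta}), \tag{6.7}$$

$$|s-S|_{k+n}\le Ct^{-1}\ln t\,(\ln t+t^{n\beta})\qquad(n=0,1,2), \tag{6.8}$$

$$[B_b]_{k+1}+[x\cdot B_b]_{k+1}\le Ct^{-1}\ln t. \tag{6.9}$$

*It is the only solution in this class which satisfies such bounds, whatever their constants.*

*(2) Define $\varphi$ by (6.5), and let $u=MDe^{-i\varphi}w$ and $A=t^{-1}D_0(t)B$. Then $(u,A)$ solves (1.1), (1.2), with*

$$\langle J\rangle^{k+1}u,\ \langle J\rangle^kxu\in\mathcal C(I,L^2),\qquad (A,\partial_tA)\in\mathcal C(I,K^{k+1}\oplus H^k).$$

*Moreover,*

$$\big\|\langle J\rangle^k\langle x/t\rangle\big(e^{i\phi(t,x/t)}u-MDW\big)\big\|_2\le Ct^{-1}(\ln t)^2, \tag{6.10}$$

$$\big\|\langle J\rangle^{k+1}\big(e^{i\phi(t,x/t)}u-MDW\big)\big\|_2\le C\big(t^{-1}(\ln t)^2+t^{-\alpha\beta}\big), \tag{6.11}$$

$$\big\|\langle x/t\rangle\big(u-MDe^{-i\phi}W\big)\big\|_q\le Ct^{-5/2+3/q}(\ln t)^2\qquad(2\le q\le\infty), \tag{6.12}$$

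$$[B-B_*]_{k+1}+[\nabla(x\cdot(B-B_*))]_k\le Ct^{-1}\ln t. \tag{6.13}$$

**Proof.** Let $(b,V)$ and $z$ be given by Proposition 5.1.

*Part (1).* By (5.4) and (5.5), $r=|z|^2-\rho_*$ satisfies the assumptions of Lemma 6.1, with $R$ independent of $T$. Take $T\ge\max(T_0,T_1)$, let $\sigma,\psi$ be given by that lemma, and set

$$w=e^{i(\psi-\psi_0)}z,\qquad s=S+\sigma,\qquad B_b=F(t^{-1}j).$$

Then $e^{-i\varphi}w=e^{-i\theta}z$ and $B_a+B_b=B_*+b$. This pair solves (2.2), so (6.2) holds. The continuity of $w$ and (6.7) follow from (3.4), (5.4), (5.5) and $[\psi-\psi_0]_{k+1}\le Ch$. The assertions on $s$ are in Lemma 6.1. Those on $B_b$ follow from (3.6) and (5.4).

Conversely, let $(w,s,B_b)$ be any solution as in Part (1), and put $r=|w|^2-\rho_*$. Part (2) of Lemma 6.1 applies, so that $(e^{-i\varphi}w,B)$ solves (2.2). The function $z=e^{-i(\psi-\psi_0)}w$ tends to $w_+$ in $L^2$. The pair

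$$b=F(xr)+B_b,\qquad V=x\cdot b-g(r)$$

is admissible by (6.7), (6.9) and Lemma 3.2. It is therefore the fixed point of Proposition 5.1. This determines $z$, $r$ and $B_b$. Lemma 6.1 then determines $s$ and $\psi$, and hence $w$.

*Part (2).* We have just seen that $(u,A)$ is the pair (6.1), and we argue directly from that formula.

The current $t^{-3}D_0(t)(x\rho+t^{-1}j)$ is continuous and $O(t^{-3/2})$ in $H^k$. Thus the integral (1.2) converges in $K^{k+1}$, and its time derivative converges in $H^k$. This gives the regularity of $A$. The equations (1.1), (1.2) follow from (2.2).

Since $JMD=iMD\nabla$, the regularity claimed for $u$ means that $v=e^{-i\theta}z\in\mathcal C(I,Z^k)$. Multiplication by $e^{-i\theta(t)}$ is strongly continuous on $L^2$ and, by (3.4), locally bounded on $H^{k+1}$. By interpolation and density it is strongly continuous on $H^k$. Applying this to $z$, $xz$ and $\nabla z-iz\nabla\theta$ proves the claim.

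The left sides of (6.10) and (6.11) equal $|y|_{k,1}$ and $|y|_{k+1}$, where

$$y=e^{-i\psi_0}z-W=(e^{-i\psi_0}-1)z+(z-W).$$

Both estimates follow from (3.4), (5.4), (5.5) and $[\psi_0]_{k+1}\le Ch_0$. The left side of (6.12) equals $t^{-3/2+3/q}\|\langle x\rangle y\|_q$, so (6.12) follows from (6.10) and $H^k\subset L^q$. Finally $B-B_*=b$ and $x\cdot b=V+g(r)$, so (6.13) follows from (5.4) and (3.5). ∎

**Remark 6.1.** Lemma 6.1 serves only to recover the auxiliary variables of [1]. The existence of the solution (6.1), its regularity and the estimates (6.10)–(6.13) do not depend on it.
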